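\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
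\newcommand{\cY}{\mathcal Y}
\newcommand{\OB}{\mathcal O\mathbb B}
\newcommand{\bk}{\overline k}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\ho}{\widehat\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Crystalline comparison isomorphisms]{Crystalline comparison isomorphisms from graded pieces and a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the crystalline comparison theorems of Tan and Tong for proper smooth formal schemes over an absolutely unramified base, with coefficients and in families. The period map comes from the Poincar\'e lemma and Scholze's primitive comparison theorem. We compute it only on graded pieces, where the computation is that of the difference operator on polynomials, and then show that its determinant is a unit. The proof does not use the acyclicity theorem of Andreatta and Brinon, the de Rham comparison theorem, Poincar\'e duality, or prismatic cohomology.
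\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\begin{itemize}
\item $\kappa$ is a perfect field of characteristic $p>0$, $\cO_k=W(\kappa)$ and $k=\cO_k[1/p]$. We fix an algebraic closure $\bk$, with completion $\Cp$ and Galois group $G_k$.

\item Formal schemes $\cX,\cY,\cP,\dots$ are $p$-adic and smooth over $\cO_k$. We write $X$ for the adic generic fiber of $\cX$, $\cX_0$ for its special fiber, and $w\colon X_{\proet}^\sim\to\cX_{\et}^\sim$ for the projection. The functor $w^{-1}$ is usually omitted. We call $\cX$ \emph{small} if it is affine, connected and \'etale over a formal torus.

\item In Fontaine's rings $A_{\inf}\subset A_{\cris}\subset B_{\cris}=A_{\cris}[1/t]$ \cite{Fon94a} we have the usual elements $\xi=[p^\flat]-p$, $\mu=[\epsilon]-1$ and $t=\log[\epsilon]$. Both $p$ and $\mu$ are units of $B_{\cris}$. In $\gr^1B_{\cris}=\Cp\xi$ one has $t=\mu\neq0$.

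\item $J$ is the kernel of $A_{\inf}\to W(\overline\kappa)$. It contains $\mu$ and $[p^\flat]$, and $\theta(J)$ is the maximal ideal of $\cO_{\Cp}$. Modulo $p^n$ it is generated by the $[p^\flat]^{1/p^m}$, hence idempotent. So, among modules killed by a power of $p$, those killed by $J$ are closed under extensions.

\item Filtrations are decreasing and exhaustive, and $\gr=\bigoplus_r\gr^r$. A \emph{filtered (quasi-)isomorphism} is a (quasi-)isomorphism on every $\Fil^r$. A bijective filtered map which is injective on $\gr$ is a filtered isomorphism. In de Rham complexes, $\Omega^j$ has filtration degree $j$.

\item $S\langle u\rangle=S\langle u_1,\dots,u_e\rangle$ is the PD polynomial algebra over $S$, and $S\{\langle u\rangle\}$ is its $p$-adic completion.
\end{itemize}

\section{Introduction}

Let $\cX$ be a proper smooth formal scheme over $\cO_k$. Fontaine's crystalline conjecture \cite{Fon82} predicts that the $p$-adic \'etale cohomology of $X_{\bk}$ and the crystalline cohomology of $\cX_0$ become isomorphic over $B_{\cris}$. Since Faltings \cite{Fal} one also allows coefficients: a lisse $\Zp$-sheaf $\LL$ on $X$ and a filtered $F$-isocrystal $\cE$ on $\cX_0/\cO_k$ which are \emph{associated}, that is, isomorphic over the crystalline period sheaf with connection $\OB_X$ (Definition \ref{def.ass}).

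For constant coefficients there are many proofs; see \cite{Bei,BMS,Yao} and the references there. General coefficients were treated by Faltings and by Andreatta--Iovita \cite{AI} under algebraizability assumptions, and by Tan--Tong \cite{TT} for all formal schemes. Guo--Reinecke \cite{GR} later gave a proof which also covers ramified bases, a case not considered here. They classify crystalline local systems by analytic prismatic $F$-crystals and prove Poincar\'e duality for the cohomology of these. Our purpose is to give a short proof of the two main results of Tan and Tong \cite[Theorems 1.2 and 1.3]{TT}.

\begin{thm}[see Theorem \ref{thm.abs}]\label{intro.abs}
Let $\cX$ be proper and smooth over $\cO_k$, and let $\LL$ and $\cE$ be associated. There is a functorial $B_{\cris}$-linear filtered isomorphism
\[
H^i_{\cris}(\cX_0/\cO_k,\cE)\otimes_kB_{\cris}\simto H^i(X_{\bk,\et},\LL)\otimes_{\Zp}B_{\cris}
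\]
which commutes with $G_k$ and with Frobenius.
\end{thm}

\begin{thm}[see Theorem \ref{thm.rel}]\label{intro.rel}
Let $f\colon\cX\to\cY$ be a proper smooth morphism of smooth formal schemes over $\cO_k$, and let $\LL$ and $\cE$ be associated on $\cX$. If the sheaves $R^if_{k*}\LL$ are lisse, then each $R^if_{\cris*}\cE$ is a filtered $F$-isocrystal associated with $R^if_{k*}\LL$.
\end{thm}

We describe the argument for Theorem \ref{intro.abs}. As in \cite{AI,Sch,TT}, the Poincar\'e lemma gives morphisms
\[
DR(\cE)\lra DR(\cE\otimes\OB_X)\xleftarrow{\ \sim\ }\LL\otimes\bB_{\cris},
\]
and the primitive comparison theorem turns them into a map $\alpha$ between the two sides of the theorem. The difficulty is to see that $\alpha$ is invertible. Tan and Tong compute the geometric cohomology of $\OB_X$ and of each step of its filtration. This is the theorem of Andreatta--Brinon \cite{AB}. For Theorem \ref{intro.rel} they extend it to perfectoid bases, and they also use the de Rham comparison theorem \cite[Theorem 8.8]{Sch}.

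We compute only the cohomology of $\gr\OB_X$. This is a polynomial ring over $\hO_X$, with no divided powers and no completion in the variables, and the computation takes a paragraph. It shows that $\gr\alpha$ is invertible. So $\alpha$ is a square matrix and $\det\alpha\ne0$. The line $\Qp\det\alpha$ is stable under $G_k$, so $\det\alpha$ is a unit of $B_{\cris}$ by a lemma of Fontaine, and the proof is finished. For Theorem \ref{intro.rel} we show that this last step works over any smooth base.

\begin{prop}[see Proposition \ref{prop.det}]\label{intro.det}
Let $\cD$ be a filtered $F$-isocrystal on $\cY_0/\cO_k$ and $\MM$ a lisse sheaf on $Y$. A linear map $\cD\otimes\OB_Y\to\MM\otimes\OB_Y$ which respects connection, Frobenius and filtration, and is invertible on $\gr$, is a filtered isomorphism.
\end{prop}

Besides the foundations of the pro-\'etale site and of coherent and crystalline cohomology, the proof uses three results: the primitive comparison theorem modulo $p$, Fontaine's lemma, and, for Theorem \ref{intro.rel} only, the equality $(\Fil^0\bB_{\cris})^{\varphi=1}=\Qp$. They are stated as (S) in \S\ref{sec.prim} and as (F) and (B) in \S\ref{sec.det}. No result of \cite{TT} is assumed.

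Several ideas are borrowed. Sections \ref{sec.sheaves} and \ref{sec.prim} and the definition of $\alpha$ are condensed versions of constructions in \cite{TT}, which go back to \cite{Fal,Bri,AI,Sch}. The calculation on graded pieces is the Hodge--Tate calculation of \cite{Hyo} and \cite[\S\S6--8]{Sch}. Finishing a comparison theorem by a dimension count is part of Fontaine's formalism. The closest instance we know is Yao's \cite[Remark 4.14]{Yao}, for constant coefficients over a point, where the count comes from $A_{\inf}$-cohomology. Proposition \ref{intro.det} is related to Brinon's description of crystalline characters \cite{Bri} and to the rank criteria for crystallinity of Abhinandan \cite{Abh} and Guo--Yang \cite{GY}; the latter paper also derives an association statement for constant coefficients from the de Rham comparison theorem. What we add is a direct proof of Proposition \ref{intro.det}, and the observation that it reduces both theorems to the calculation on graded pieces.

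\section{Period sheaves with connections}\label{sec.sheaves}

We use the sheaves $\hO_X^+$, $\hO_X$, $\bA_{\inf}$ on $X_{\proet}$ and the surjection $\theta\colon\bA_{\inf}\to\hO_X^+$ of \cite{Sch}. Affinoid perfectoids are always taken above $X_{\bk}$, and statements involving $\xi$, $t$ or $J$ are made above $X_{\bk}$. Affinoid perfectoids cover every object. They are quasi-compact and quasi-separated, so their cohomology commutes with filtered colimits. For such a $U$, with $\widehat U=\Spa(R,R^+)$, we have by \cite[Lemmas 4.10, 5.10, 6.3]{Sch}:
\begin{enumerate}
\item[(P1)] $R\Gamma(U,\hO_X)=R$, and $J$ kills the cohomology of the cone of the map $R^+/p\to R\Gamma(U,\cO_X^+/p)$.
\item[(P2)] $\bA_{\inf}(U)=W(R^{\flat+})$. In this ring $(p,\xi)$ is a regular sequence, and $\theta$ identifies the quotient by $\xi$ with $R^+$.
\end{enumerate}

\subsection{Local description and Poincar\'e lemma}
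One construction gives all the period sheaves that we need.

\begin{defn}
Let $g\colon\cX\to\cP$ be a morphism of smooth formal schemes. Let $\bA_X^{\cP,0}$ be the PD envelope, compatible with the divided powers of $p$, of the surjection
\[
w^{-1}g^{-1}\cO_{\cP_{\et}}\otimes_{\cO_k}\bA_{\inf}\lra\hO_X^+ ,
\]
with its PD filtration. Let $\bA_X^\cP$ be its $p$-adic completion, and $\Fil^r\bA_X^\cP$ the image of the completion of $\Fil^r\bA_X^{\cP,0}$. Put
\[
\bB_X^\cP=\bA_X^\cP[1/t],\qquad \Fil^r\bB_X^\cP=\sum_st^{-s}\Fil^{r+s}\bA_X^\cP[1/p].
\]
These sheaves descend to $X_{\proet}$, since $t$ is canonical up to $\Zp^\times$. For $\cP=\Spf\cO_k$ we write $\bA^0_{\cris}$, $\bA_{\cris}$, $\bB_{\cris}$. We put $\OB_X=\bB_X^\cX$; this is the sheaf $\OB_{\cris}$ of \cite{TT}.
\end{defn}

The construction is functorial in $\cX\to\cP$. The derivation of $\cO_\cP$ induces an integrable $\bB_{\cris}$-linear connection $\nabla\colon\bB_X^\cP\to\bB_X^\cP\otimes\Omega^1_\cP$. If $\sigma$ is a lift of Frobenius on $\cP$, then $\sigma\otimes\varphi$ is the $p$-th power map modulo $p$, so it extends to the PD envelope. We get a horizontal endomorphism $\varphi$ of $\bB_X^\cP$ with $\varphi(t)=pt$. No lift of Frobenius on $\cX$ is needed for this.

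By (P2) and the standard description of the PD envelope of a regular element (compare \cite[\S6.1]{Bri}), we have $\bA^0_{\cris}=\bA_{\inf}\otimes_{\Zp[x]}\Zp\langle x\rangle$ with $x\mapsto\xi$. This sheaf has no $p$-torsion, and
\begin{equation}\label{eq.Acris}
\gr^r\bA^0_{\cris}=\hO_X^+\cdot\xi^{[r]},\qquad
\bA^0_{\cris}/p=\bigoplus_{j\ge0}\bA_{\inf}/(p,\xi^p)\cdot\xi^{[pj]}.
\end{equation}
The same constructions applied to $W(R^{\flat+})$ give rings $\bA_{\cris}(R,R^+)$ and $\bB_{\cris}(R,R^+)$, for which the analogous formulas hold.

Completion causes no trouble here. If a sheaf $\cF$ has no $p$-torsion, then neither has $\widehat\cF$, and $\widehat\cF/p^n=\cF/p^n$. If moreover $\cF/\cF'$ is complete and has no $p$-torsion, then $\widehat\cF/\widehat{\cF'}=\cF/\cF'$. In both formulas the kernel is found by left exactness of limits, and surjectivity holds because $\cF$ itself surjects onto the right-hand side.

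\begin{lemma}\label{lem.local}
Let $T_1,\dots,T_e$ be \'etale coordinates on $\cP$. Let $U\in X_{\proet}/X_{\bk}$, and let $\tau_i\in\bA_{\inf}(U)$ satisfy $\theta(\tau_i)=T_i$; such elements exist if $U$ is affinoid perfectoid. Over $U$, the assignment $u_i\mapsto T_i-\tau_i$ defines a filtered isomorphism $\bA_{\cris}\{\langle u\rangle\}\simeq\bA_X^\cP$, and
\[
\gr\bB_X^\cP=\hO_X[t^{\pm1},u_1,\dots,u_e],\qquad\deg t=\deg u_i=1.
\]
\end{lemma}

\begin{proof}
The assignment defines a PD morphism $\bA^0_{\cris}\langle u\rangle\to\bA_X^{\cP,0}$. Modulo $p^n$, both sides are PD thickenings, hence nil thickenings, of $\cO_X^+/p^n$. By \'etaleness, $\cO_\cP\to\cO_X^+/p^n$ has a unique lift to $(\bA^0_{\cris}/p^n)\langle u\rangle$ with $T_i\mapsto\tau_i+u_i$. This lift gives a PD morphism in the other direction modulo $p^n$. The two composites fix $\bA_{\inf}$ and the $u_i$, respectively the $T_i$, so they are the identity by uniqueness of \'etale lifts and the universal property of envelopes.

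By \eqref{eq.Acris}, the graded pieces of $\bA^0_{\cris}\langle u\rangle$ are finite free over $\hO_X^+$. Passing to the limit, we therefore get a filtered isomorphism, and $\gr\bA_X^\cP[1/p]=\hO_X[t,u]$. Finally, $\Fil^r\bB_X^\cP$ is the colimit of the $\Fil^{r+s}\bA_X^\cP[1/p]$ under multiplication by $t$, and filtered colimits are exact.
\end{proof}

\begin{cor}[Poincar\'e lemma]\label{cor.poincare}
Given $\cX\to\cP\to\cQ$ with $\cP\to\cQ$ smooth, the map $\bB_X^\cQ\to\bB_X^\cP\otimes\Omega^\bullet_{\cP/\cQ}$ is a filtered quasi-isomorphism.
\end{cor}

\begin{proof}
Locally, extend coordinates of $\cQ$ by relative coordinates $T_1,\dots,T_d$. Then $\bA_X^\cP/p^n=(\bA_X^\cQ/p^n)\langle u_1,\dots,u_d\rangle$ and $\nabla u_i^{[m]}=u_i^{[m-1]}dT_i$. Integration $u_i^{[m]}dT_i\mapsto u_i^{[m+1]}$, one variable at a time, contracts the de Rham complex onto $\bA_X^\cQ/p^n$. This homotopy is filtered, $\bA_X^\cQ$-linear and compatible in $n$. Take the limit and invert $t$.
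\end{proof}

\subsection{Almost acyclicity}
Let $\cF_X$ be either $\hO_X^+$ or $\bA_{\cris}\{\langle u_1,\dots,u_e\rangle\}$, with $e\ge0$. It is $p$-adically complete and has no $p$-torsion. By \eqref{eq.Acris}:
\begin{enumerate}
\item[$(*)$] The $\xi$-adic filtration of $\cF_X/p$ is finite. Its graded pieces are free $\cO_X^+/p$-modules, on bases which do not depend on $X$.
\end{enumerate}

\begin{lemma}\label{lem.almost}
\begin{enumerate}
\item $J^2$ kills $R^j\varprojlim_n\cF_X/p^n$ for $j>0$.
\item For $U$ affinoid perfectoid with $\widehat U=\Spa(R,R^+)$, the natural map $\bB_{\cris}(R,R^+)\to\bB_{\cris}(U)$ is a filtered isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be affinoid perfectoid. By (P1), $(*)$ and d\'evissage, $J$ kills $H^j(U,\cF_X/p^n)$ for $j>0$. Hence it kills the cokernels of the transition maps of the system $M_n=H^0(U,\cF_X/p^n)$. As $JM_n=J^2M_n$, the transition maps of $(JM_n)$ are surjective, so $J$ kills $R^1\varprojlim M_n$. By the Milnor sequence, $J^2$ kills $H^j(U,R\varprojlim\cF_X/p^n)$ for $j>0$. Now sheafify.

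(2) By the same d\'evissage, $J$ kills the kernel and cokernel of the map from $\bA_{\cris}(R,R^+)/p^n$ to $(\bA_{\cris}/p^n)(U)$. In the limit they are killed by $J^2$, so they vanish when $t$ is inverted. The resulting bijection is injective on $\gr$, since $\gr^r\bB_{\cris}(R,R^+)=Rt^r=(\gr^r\bB_{\cris})(U)$.
\end{proof}

\section{Associated sheaves and the determinant}\label{sec.det}

\subsection{A reminder on coefficients}
A \emph{lisse sheaf} on $X_{\proet}$ is a $\widehat\ZZ_p$-module locally isomorphic to $M\otimes_{\Zp}\widehat\ZZ_p$, with $M$ finite over $\Zp$. These are equivalent to lisse $\Zp$-sheaves on $X_{\et}$ \cite[Proposition 8.2]{Sch}.

We regard a convergent $F$-isocrystal $\cE$ on $\cX_0/\cO_k$ as a coherent $\cO_\cX[1/p]$-module with integrable connection. On each open with a lift of Frobenius $\sigma$ it has a horizontal isomorphism $\varphi\colon\sigma^*\cE\simeq\cE$. Up to scaling $\varphi$ by a power of $p$, it is obtained from a coherent $F$-crystal by inverting $p$ \cite[2.4.2]{Ber96}; this defines its crystalline cohomology and its values on $p$-adic PD thickenings. It is a \emph{filtered $F$-isocrystal} if it carries a locally finite filtration by coherent submodules, satisfying Griffiths transversality, whose graded pieces are projective on affine opens.

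\begin{defn}\label{def.ass}
A lisse sheaf $\LL$ and a filtered $F$-isocrystal $\cE$ are \emph{associated} if we are given a horizontal filtered isomorphism of $\OB_X$-modules
\[
\iota\colon\cE\otimes_{\cO_\cX}\OB_X\simto\LL\otimes_{\widehat\ZZ_p}\OB_X
\]
which commutes with $\varphi$ for every local lift of Frobenius. Then $\LL$ is called \emph{crystalline}.
\end{defn}

\subsection{A criterion on graded pieces}
Let $\cY=\Spf A$ be small. Let $\overline A$ be the normalization of $A$ in a universal pro-finite \'etale extension of $A[1/p]$ containing $\bk$, with Galois group $G$. The corresponding cover $Y^{\mathrm{univ}}\to Y$ is pro-finite \'etale over a perfectoid toric tower, so it is affinoid perfectoid \cite[Lemma 4.6]{Sch}. Its ring $R^+$ is the completion of $\overline A$. We use two facts on period rings.

\begin{enumerate}
\item[(F)] \cite[5.1.2, 5.1.3]{Fon94b} Let $k'/k$ be finite. If $b\in B_{\cris}$ is nonzero and $\Qp b$ is stable under $G_{k'}$, then $b\in t^jW(\overline\kappa)[1/p]$ for some $j\in\ZZ$. In particular $b$ is a unit.
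\item[(B)] \cite[Corollaire 6.2.19]{Bri} For $R^+$ as above, $(\Fil^0\bB_{\cris}(R,R^+))^{\varphi=1}=\Qp$.
\end{enumerate}
(To match the conventions of \cite{Bri}, one may replace $k$ by its algebraic closure in $A[1/p]$. This does not change $R^+$.)

\begin{prop}\label{prop.det}
Let $\cY$ be a smooth formal scheme, $\cD$ a filtered $F$-isocrystal on $\cY_0/\cO_k$, and $\MM$ a lisse sheaf on $Y$. Let
\[
\alpha\colon\cD\otimes\OB_Y\lra\MM\otimes\OB_Y
\]
be $\OB_Y$-linear, filtered, horizontal and compatible with Frobenius. If $\gr\alpha$ is an isomorphism, then $\alpha$ is a filtered isomorphism.
\end{prop}

\begin{proof}
We may divide $\MM$ by its torsion, and assume that $\cY=\Spf A$ is small, with a lift of Frobenius $\sigma$. Put $D=\cD(\cY)$. Since $A$ is regular, $\det D$ extends to a line bundle over $A$; after shrinking $\cY$, it has a basis $e$. We work over $Y^{\mathrm{univ}}$, where $\MM$ is constant, and choose a basis $\ell$ of $\det\MM$. The ranks of $D$ and $\MM$ agree because $\gr\alpha$ is invertible. It suffices to prove that $\det\alpha$ is a unit.

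\emph{Step 1: the leading term.} Split the filtration as $D=\bigoplus D_r$, and put $h=\sum r\rk D_r$. The map equal to $t^{-r}\alpha$ on $D_r$ sends $D\otimes\Fil^0\OB_Y$ to $\MM\otimes\Fil^0\OB_Y$, and modulo $\Fil^1\OB_Y$ it is $\gr^0\alpha$. Therefore
\[
(\det\alpha)(e)=t^h\delta\,\ell,\qquad\delta\in\Fil^0\OB_Y(Y^{\mathrm{univ}}),
\]
and the class of $\delta$ in $\gr^0\OB_Y$ is a unit. Since $G$ fixes $e$, it acts on $\delta$ by a character with values in $\Zp^\times$. If $\cY=\Spf\cO_k$, then $\delta\in B_{\cris}$ by Lemma \ref{lem.almost}(2), and (F) finishes the proof.

\emph{Step 2: making $\delta$ horizontal.} As $A/p$ is a domain, $\varphi(e)=p^mae$ with $m\in\ZZ$ and $a\in A^\times$. Let $A'$ be the completion of the union of the finite \'etale $A$-subalgebras of $\overline A$. It maps to $\bA_Y^\cY(Y^{\mathrm{univ}})$, compatibly with $G$, the connection and Frobenius. There is $v\in A'^\times$ with $\sigma(v)=av$. Indeed, modulo $p$ this is the equation $v^{p-1}=a$, and each further approximation requires solving an equation $x-x^p=c$ in $A'/p$; all these equations define finite \'etale covers. Since $A'/p$ is connected, $A'^{\sigma=1}=\Zp$, so $G$ acts on $v$ by a character with values in $\Zp^\times$.

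Write $\nabla e=e\otimes\omega$. Horizontality of $\varphi$ gives $\sigma^*\omega=\omega+da/a$, so $\sigma^*$ fixes $\omega-dv/v$. But $\sigma^*$ is divisible by $p$ on the $p$-adically separated lattice $A'\otimes_A\Omega^1_A$. Hence $\omega=dv/v$, and $b=\delta/v$ is horizontal. By Corollary \ref{cor.poincare} and Lemma \ref{lem.almost}(2),
\[
b\in\Fil^0\bB_{\cris}(R,R^+),\qquad\varphi(b)=p^{m-h}b,\qquad G\cdot b\subset\Zp^\times b .
\]
The class of $b$ in $\gr^0\bB_{\cris}(R,R^+)=R$ is a unit, because it is one in the polynomial ring $(\gr^0\OB_Y)(Y^{\mathrm{univ}})$ over $R$.

\emph{Step 3: specialization.} Choose a maximal ideal of $\overline A[1/p]$. Its residue field is $\bk$, and its stabilizer in $G$ maps onto $G_{k'}$ for some finite extension $k'/k$. It induces a homomorphism $\bB_{\cris}(R,R^+)\to B_{\cris}$. The image $b_0$ of $b$ lies in $\Fil^0\smallsetminus\Fil^1$ and spans a $G_{k'}$-stable line. By (F), $b_0\in W(\overline\kappa)[1/p]^\times$. Frobenius preserves the valuation of this field, so $m=h$. Now (B) gives $b\in\Qp^\times$, and $t^h\delta=t^hvb$ is a unit.
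\end{proof}

\section{Primitive comparison for crystalline period sheaves}\label{sec.prim}

From now on $f\colon\cX\to\cY$ is proper and smooth, with generic fiber $f_k$, and $\LL$ is a lisse sheaf on $X$. Put $\MM^i=R^if_{k*}\LL$ on $Y_{\proet}$. The functors $R^if_{k*}$ commute with filtered colimits. Scholze's theorem reads as follows.

\begin{enumerate}
\item[(S)] \cite[Theorem 5.1, Corollaries 5.11 and 3.17]{Sch} Let $\mathbb K$ be an $\Fp$-local system on $X$. Above $Y_{\bk}$, the kernel and cokernel of
\[
R^if_{k*}\mathbb K\otimes\cO_Y^+/p\lra R^if_{k*}(\mathbb K\otimes\cO_X^+/p)
\]
are killed by $J$. If $\cY=\Spf\cO_k$, the groups $H^i(X_{\bk},\mathbb K)$ are finite.
\end{enumerate}

\begin{lemma}\label{lem.lisse}
If $\cY=\Spf\cO_k$, then $\MM^i$ is the lisse sheaf defined by the $G_k$-module $H^i(X_{\bk,\et},\LL)=\varprojlim_nH^i(X_{\bk,\et},\LL/p^n)$.
\end{lemma}

\begin{proof}
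Call this module $H^i$. For a profinite set $S$, the group $H^i(X_{\bk}\times S,\LL/p^n)$ consists of the continuous maps from $S$ to the finite group $H^i(X_{\bk},\LL/p^n)$. These systems are Mittag-Leffler, and $\LL=R\varprojlim\LL/p^n$ \cite[Proposition 8.2]{Sch}. So $H^i(X_{\bk}\times S,\LL)$ consists of the continuous maps from $S$ to $H^i$. By (S) applied to $\LL/p$ and $\LL[p]$, the group $H^i/p$ is finite. Hence the pro-$p$ group $H^i$ is finite over $\Zp$.
\end{proof}

\begin{prop}\label{prop.prim}
Suppose that all the $\MM^i$ are lisse. Then the natural maps
\[
\MM^i\otimes\OB_Y\lra R^if_{k*}(\LL\otimes\bB_X^\cY)
\]
are isomorphisms. The same holds with $\Fil^r$ or $\gr^r$ of the two period sheaves.
\end{prop}

\begin{proof}
We may take $\cY$ small and work above an affinoid perfectoid of $Y_{\proet}$. Using the same $\tau_i$ on $Y$ and on $X$, Lemma \ref{lem.local} identifies both $\bA_Y^\cY$ and $\bA_X^\cY$ with $\bA_{\cris}\{\langle u\rangle\}$. Let $\cF$ be this sheaf or $\hO^+$, and put
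\[
Q=\mathrm{Cone}\bigl(Rf_{k*}\LL\otimes^L_{\widehat\ZZ_p}\cF_Y\lra Rf_{k*}(\LL\otimes\cF_X)\bigr).
\]
As $\cF$ has no $p$-torsion, it is Tor-independent of lisse sheaves. So the source has cohomology sheaves $\MM^i\otimes\cF_Y$. We claim that each $\mathcal H^j(Q)$ is killed by a power of $J$.

For a complex $K$, write $K_n=K\otimes^L\ZZ/p^n$ and $\widehat K=R\varprojlim K_n$. By $(*)$ and by (S) for $\LL/p$ and $\LL[p]$, the ideal $J$ kills the cohomology sheaves of $Q_1$. By d\'evissage it kills $H^j(V,Q_n)$ for all $V$, $j$, $n$. By the Milnor sequence, $J^2$ kills the cohomology sheaves of $\widehat Q$.

Call a bounded below complex $K$ \emph{almost complete} if each cohomology sheaf of the cone of $K\to\widehat K$ is killed by a power of $J$. The sheaves $\LL\otimes\cF_X$ and $\MM^i\otimes\cF_Y$ are locally finite sums of copies of $\cF$ and $\cF/p^m$, so they are almost complete by Lemma \ref{lem.almost}(1). The property is stable under cones, hence passes to a complex from its cohomology sheaves by truncation. It is also stable under $Rf_{k*}$, which commutes with $K\mapsto\widehat K$. Thus $Q$ is almost complete, and the claim follows.

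Since $\mu\in J$ and $p\in\theta(J)$, the complex $Q$ vanishes on inverting $t$, respectively $p$. This proves the assertion for $\bB_X^\cY$, and its analogue for $\hO_X$. The latter gives the assertion for $\gr^r$ by Lemma \ref{lem.local}, and then for $\bB_X^\cY/\Fil^r$ by extensions and a colimit. The five lemma gives it for $\Fil^r$.
\end{proof}

\section{The comparison isomorphisms}

Let $\LL$ and $\cE$ be associated on $\cX$, and assume that all the $\MM^i$ are lisse. Write $DR_{X/Y}$ for the relative de Rham complex, and put
\[
\cK=DR_{X/Y}(\cE),\qquad\cD^i=R^if_*\cK=R^if_{\cris*}\cE .
\]
The last identification is \cite[Theorem 7.23]{BO}. With the Gauss--Manin connection and the crystalline Frobenius, $\cD^i$ is a convergent $F$-isocrystal (\cite[Th\'eor\`eme 5]{Ber86}, \cite[Theorem 4.1.4]{Tsu}). It is filtered by the images of the $R^if_*\Fil^r\cK$. Griffiths transversality holds because the connection is the boundary map of a short exact sequence of filtered complexes \cite{KO}. Projectivity of the graded pieces will be proved below.

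\subsection{The period map}
Consider the morphisms of filtered complexes
\begin{equation}\label{eq.period}
\cK\lra DR_{X/Y}(\cE\otimes\OB_X)\overset{\iota}{\simeq}\LL\otimes DR_{X/Y}(\OB_X)\xleftarrow{\ \sim\ }\LL\otimes\bB_X^\cY ,
\end{equation}
where the last one is given by Corollary \ref{cor.poincare}. With Proposition \ref{prop.prim} they yield compatible $\cO_\cY$-linear maps
\[
c_r\colon R^if_*\Fil^r\cK\to\MM^i\otimes\Fil^r\OB_Y,\qquad
\overline c_r\colon R^if_*\gr^r\cK\to\MM^i\otimes\gr^r\OB_Y .
\]
Letting $r\to-\infty$ and extending scalars, we obtain the filtered \emph{period map}
\[
\alpha\colon\cD^i\otimes\OB_Y\lra\MM^i\otimes\OB_Y .
\]

\begin{lemma}\label{lem.compat}
The map $\alpha$ is horizontal and compatible with Frobenius.
\end{lemma}

\begin{proof}
For the connection, consider the maps of absolute de Rham complexes
\[
DR_X(\cE)\lra\LL\otimes DR_X(\OB_X)\longleftarrow\LL\otimes f_k^{-1}DR_Y(\OB_Y).
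\]
Filter them by the degree in $\Omega^\bullet_\cY$ and take the spectral sequences of the direct images. On the left, $d_1$ is the Gauss--Manin connection. In the middle, $E_1^{a,i}=\MM^i\otimes\OB_Y\otimes\Omega^a_\cY$, and the right arrow shows that $d_1=1\otimes\nabla$. The left arrow commutes with $d_1$, so $\alpha$ is horizontal.

For Frobenius, let $\cY$ be affine, with a lift of Frobenius $\sigma$. The isomorphism of Proposition \ref{prop.prim} commutes with $\varphi$. It remains to treat the map
\[
c\colon H^i(\cX,\cK)\lra H^i(X,\LL\otimes\bB_X^\cY)
\]
induced by \eqref{eq.period}. We use an embedding system, as in \cite[\S2]{HK}. Cover $\cX$ by finitely many affine opens $\cU_j$, with lifts of Frobenius above $\sigma$. For a nonempty set $I$ of indices, embed $\cU_I=\bigcap_{j\in I}\cU_j$ diagonally in the product $\cP_I$ over $\cY$ of the $\cU_j$, $j\in I$. Give $\cP_I$ the product lift of Frobenius. Let $S_I$ be the ring of the completed PD envelope of the embedding, and $E_I$ the value of $\cE$ on it. For each $j\in I$, the $j$-th projection identifies $E_I$ with $\cE(\cU_j)\otimes S_I$, compatibly with $\nabla$ and $\varphi$. The total \v Cech complex of $I\mapsto E_I\otimes\Omega^\bullet_{\cP_I/\cY}$ computes the crystalline cohomology with its Frobenius, and restriction to the diagonals identifies it with $R\Gamma(\cX,\cK)$ \cite[\S7]{BO}.

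The universal property of $S_I$ gives a map $S_I\to\bB_{U_I}^{\cP_I}$. Extending scalars in $\iota$ along the $j$-th projection, we get a horizontal, $\varphi$-equivariant isomorphism
\[
\iota_I\colon E_I\otimes_{S_I}\bB_{U_I}^{\cP_I}\simto\LL\otimes\bB_{U_I}^{\cP_I}.
\]
It does not depend on $j$. Indeed, two choices differ by a horizontal automorphism of the target, which is locally a matrix over $\bB_{\cris}$ by Corollary \ref{cor.poincare}. Both choices restrict to $\iota$ along the diagonal map $\bB_{U_I}^{\cP_I}\to\OB_{U_I}$, and this map is injective on $\bB_{\cris}$. So the matrix is the identity. We therefore have morphisms of complexes on the $U_I$,
\[
E_I\otimes\Omega^\bullet_{\cP_I/\cY}\xrightarrow{\ \iota_I\ }\LL\otimes\bB_{U_I}^{\cP_I}\otimes\Omega^\bullet_{\cP_I/\cY}\xleftarrow{\ \sim\ }\LL\otimes\bB_{U_I}^\cY ,
\]
which are functorial in $I$ and commute with $\varphi$. Cohomology over the \v Cech diagram $(U_I)$ gives a $\varphi$-equivariant map $H^i(\cX,\cK)\to H^i(X,\LL\otimes\bB_X^\cY)$. Restriction to the diagonals maps the last display to \eqref{eq.period} and is the identity on the right-hand term. So this map is $c$.
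\end{proof}

\subsection{The period map on graded pieces}
Here we use the two lemmas of \S\ref{sec.app}.

\begin{prop}\label{prop.gr}
Let $\cY=\Spf A$ be small, and put $\cS=\gr\OB_Y$. Then $H^i(\cX,\gr\cK)$ is a finite projective $A[1/p]$-module, and the $\overline c_r$ induce an isomorphism
\[
H^i(\cX,\gr\cK)\otimes_A\cS\simto\MM^i\otimes\cS .
\]
\end{prop}

\begin{proof}
Cover $\cX$ by finitely many affine opens which are \'etale over tori over $\cY$, and let $C^\bullet$ be the total alternating \v Cech complex of $\gr\cK$. Its cohomology is finite over $A[1/p]$, as $f$ is proper \cite[3.4.2]{EGA}. Since $A[1/p]$ is regular of finite dimension, there is a quasi-isomorphism $P^\bullet\to C^\bullet$ from a bounded complex of finite projective $A[1/p]$-modules.

Let $V\in Y_{\proet}$ be affinoid perfectoid, with $\widehat V=\Spa(R,R^+)$ and $\cS(V)=R[t^{\pm1},u]$. Both natural maps
\[
P^\bullet\otimes_A\cS(V)\lra(C^\bullet\ho_AR^+)[t^{\pm1},u]\lra R\Gamma\bigl(X\times_YV,\gr DR_{X/Y}(\cE\otimes\OB_X)\bigr)
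\]
are quasi-isomorphisms. For the first, apply Lemma \ref{lem.bc} to the cone of $P^\bullet\to C^\bullet$. For the second, apply Lemma \ref{lem.HT} to each intersection $\Spf B$ of members of the cover; there the terms of the complex are tensor products of $\gr\OB_X$ with finite projective $B[1/p]$-modules. Sheafifying in $V$, and using \eqref{eq.period} and Proposition \ref{prop.prim}, we find
\[
\mathcal H^i(P^\bullet\otimes_A\cS)\simto\MM^i\otimes\cS .
\]

We conclude by descending induction on $i$. If $H^j(P^\bullet)$ is projective for all $j>i$, the left-hand side is $H^i(P^\bullet)\otimes_A\cS$, which gives the stated isomorphism. Let $\mathfrak n$ be a maximal ideal of $A[1/p]$. The sheaf of rings $\cS/\mathfrak n\cS$ is nonzero, because $\cS$ locally maps onto $\hO_Y$ and every cover of $Y$ has a point above $\mathfrak n$. Comparing ranks over it gives $\dim H^i(P^\bullet)/\mathfrak n=\rk\MM^i$, which does not depend on $\mathfrak n$. As $A[1/p]$ is reduced and Jacobson, $H^i(P^\bullet)$ is projective.
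\end{proof}

\begin{cor}\label{cor.gr}
One has $\gr\cD^i=R^if_*\gr\cK$. Hence $\cD^i$ is a filtered $F$-isocrystal, and $\gr\alpha$ is an isomorphism.
\end{cor}

\begin{proof}
Let $\cY=\Spf A$ be small. Since $A[1/p]\to\cS(Y)$ is injective, Proposition \ref{prop.gr} shows that $\overline c_r$ is injective on $H^i(\cX,\gr^r\cK)$. We claim that $c_r$ is injective on $H^i(\cX,\Fil^r\cK)$. This group vanishes for $r\gg0$. If $c_r(x)=0$, then $x$ has zero image in $H^i(\cX,\gr^r\cK)$, so it comes from some $x'\in H^i(\cX,\Fil^{r+1}\cK)$. Now $c_{r+1}(x')=0$, because $\MM^i\otimes\Fil^{r+1}\OB_Y$ is a subsheaf of $\MM^i\otimes\Fil^r\OB_Y$. The claim follows by descending induction on $r$.

Viewed as a map to $\MM^i\otimes\OB_Y$, the map $c_r$ factors through $H^i(\cX,\cK)$. So $H^i(\cX,\Fil^r\cK)\to H^i(\cX,\cK)$ is injective for all $i$ and $r$. This gives the first assertion, and the others follow from Proposition \ref{prop.gr}.
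\end{proof}

\subsection{The main theorems}

\begin{thm}\label{thm.rel}
Let $f\colon\cX\to\cY$ be a proper smooth morphism of smooth formal schemes over $\cO_k$, and let $\LL$ and $\cE$ be associated on $\cX$. Suppose that $R^if_{k*}\LL$ is lisse for every $i$. Then each $R^if_{k*}\LL$ is crystalline, and the period map associates it with the filtered $F$-isocrystal $R^if_{\cris*}\cE$.
\end{thm}

\begin{proof}
By Lemma \ref{lem.compat} and Corollary \ref{cor.gr}, Proposition \ref{prop.det} applies to $\alpha$.
\end{proof}

\begin{thm}\label{thm.abs}
Let $\cX$ be proper and smooth over $\cO_k$, and let $\LL$ and $\cE$ be associated. The period map is a functorial $B_{\cris}$-linear filtered isomorphism
\[
H^i_{\cris}(\cX_0/\cO_k,\cE)\otimes_kB_{\cris}\simto H^i(X_{\bk,\et},\LL)\otimes_{\Zp}B_{\cris}
\]
which commutes with $G_k$ and with Frobenius.
\end{thm}

\begin{proof}
By Lemma \ref{lem.lisse}, Theorem \ref{thm.rel} applies with $\cY=\Spf\cO_k$. Take sections over the object $Y_{\bk}$, on which $G_k$ acts, and use Lemma \ref{lem.almost}(2). Functoriality holds because \eqref{eq.period} and the map of Proposition \ref{prop.prim} are natural in $(\cX,\LL,\cE,\iota)$.
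\end{proof}

\section{Appendix: acyclicity of the graded period sheaf, and base change}\label{sec.app}

Let $\cY=\Spf A$ be small, and let $V\in Y_{\proet}$ be affinoid perfectoid with $\widehat V=\Spa(R,R^+)$. By Lemma \ref{lem.local}, $(\gr\OB_Y)(V)=R[t^{\pm1},u]$.

Call a Banach $A[1/p]$-module \emph{good} if it is a topological direct summand of $N[1/p]$ for some $p$-adically complete flat $A$-module $N$. Finite projective $B[1/p]$-modules are good if $\Spf B$ is smooth over $\cY$. For an $A$-module $M$, put $N[1/p]\ho_AM=(N\otimes_AM)^\wedge[1/p]$. This is functorial for continuous linear maps, so it extends to good modules.

The first lemma is the calculation of \cite[Proposition 6.16]{Sch} over the base $V$.

\begin{lemma}\label{lem.HT}
Let $\cU=\Spf B$ be \'etale over $\Spf A\{T_1^{\pm1},\dots,T_d^{\pm1}\}$. Put $U_V=U\times_YV$ and $S=B[1/p]\ho_AR^+$. Then $R\Gamma(U_V,\gr\OB_U)=S[t^{\pm1},u]$, in degree $0$.
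\end{lemma}

\begin{proof}
Let $\widetilde U\to U_V$ be obtained by adjoining all $p$-power roots of the $T_i$. It is Galois with group $\Gamma=\bigoplus_i\Zp\gamma_i$, where $\gamma_i$ multiplies $T_i^\flat$ by $\epsilon$ and fixes the other $T_j^\flat$. The ring $B\ho_{A\{T^{\pm1}\}}R^+\{T^{\pm1/p^\infty}\}$ is $p$-completely \'etale over a perfectoid ring, hence perfectoid. So $\widetilde U$ is affinoid perfectoid, with
\[
S_\infty:=\hO_U(\widetilde U)=\widehat{\bigoplus}_{a\in(\ZZ[1/p]\cap[0,1))^d}S\cdot T^a .
\]
Let $z_i\in\gr^0\OB_U$ be the class of $([T_i^\flat]-T_i)/(tT_i)$. By Lemma \ref{lem.local}, over $\widetilde U$ we have $\gr\OB_U=\hO_U[z_1,\dots,z_d][t^{\pm1},u]$. The sections $t$ and $u$ come from $V$. Since $\mu=t$ in $\gr^1$, the element $\gamma_i$ sends $z_i$ to $z_i+1$; it fixes the other $z_j$.

The polynomials of bounded degree in $z$ descend to a finite locally free $\hO_U$-module on $U_V$, which is acyclic on each $\widetilde U\times\Gamma^q$ by (P1). Its cohomology is therefore the continuous cohomology of $\Gamma$, which is computed by the Koszul complex of the $\gamma_i-1$ \cite[Lemma 7.3]{BMS}. Passing to the union, we must show that the Koszul complex on $S_\infty[z_1,\dots,z_d]$ is a resolution of $S$.

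We treat one variable at a time. Let $M=M_0\oplus M'$, where $M'=\widehat\bigoplus_{0<a<1}M_0T^a$ and $\gamma$ acts trivially on $M_0$. It suffices to show that $\gamma-1$ is surjective on $M[z]$ with kernel $M_0$. On $M_0[z]$ it is the operator $q(z)\mapsto q(z+1)-q(z)$, which is surjective with kernel $M_0$ in characteristic $0$. On $M_0T^a$ with $a\ne0$, it is multiplication by $\zeta-1$ for a nontrivial $p$-power root of unity $\zeta$, and $\zeta-1$ divides $p$. So it is bijective on $M'$, and then on $M'[z]$ by induction on the degree.
\end{proof}

In the second lemma, the idea of resolving $R^+$ by free modules is taken from \cite[\S7]{TT}.

\begin{lemma}\label{lem.bc}
If $C^\bullet$ is a bounded exact complex of good modules with continuous differentials, then $C^\bullet\ho_AR^+$ is exact.
\end{lemma}

\begin{proof}
Let $F_\bullet\to R^+$ be a resolution by free $A$-modules. For $N$ flat, the augmented complex $N\otimes F_\bullet\to N\otimes R^+$ is exact and its terms have no $p$-torsion. So it stays exact modulo $p^n$, and after completion. Thus $C^m\ho F_\bullet$ resolves $C^m\ho R^+$ for each $m$. On the other hand, $C^\bullet\ho F_j$ is the complex of families in $C^\bullet$ which are indexed by a basis of $F_j$ and tend to zero. It is exact by the open mapping theorem. As $C^\bullet$ is bounded, the two spectral sequences of $C^\bullet\ho F_\bullet$ give the result.
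\end{proof}

\end{document}
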